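# Warped nets on curved spacetimes: a plane-wave proof and the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Morfa-Morales's thesis says that warped convolution along two commuting Killing fields turns a wedge-local net of C\*-algebras into another such net. We give a short self-contained proof that avoids Rieffel's deformation theory. Every identity is checked on plane waves, and boundedness follows from a block matrix estimate. The theorem as printed is false on some admissible spacetimes. We find the necessary and sufficient geometric condition and prove the theorem whenever that condition holds. The de Sitter theorem of the thesis follows as stated.

## 1. Setting and results

**Wedges.** Let $(M,g)$ be an oriented, time-oriented, globally hyperbolic four-dimensional spacetime. Put $J(O)=J^+(O)\cup J^-(O)$ and $O'=M\setminus\overline{J(O)}$.

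A *Killing pair* $\xi=(\xi_1,\xi_2)$ consists of two complete, commuting, pointwise independent Killing fields that admit a splitting $M\cong\mathbb R\times I\times E$, with $I$ an open interval. In its coordinates $(t,x,e)$, the orbits of $\xi$ are the copies of $E$, the $t$-slices are spacelike Cauchy surfaces, and the $t$-lines are timelike. This is [1, Def. 3.1.1] as it is used there. A spacetime with a Killing pair is *admissible*.

The causal complement of the orbit through $p$ has two components, the *wedges* $W_{\xi,p}$ and $W'_{\xi,p}$. Each is the causal complement of the other. Lemma 3 below reproves this.

Fix a $\mathrm{GL}(2,\mathbb R)$-invariant set $\Xi$ of Killing pairs, and a closed group $\Gamma$ of isometries that preserves $\Xi$ and contains its flows. The thesis takes all Killing pairs and all isometries. Choose a representative $\zeta$ of each class of $\Xi$ modulo $\Gamma$ and $\mathrm{GL}(2,\mathbb R)$, and put $\zeta'=(\zeta_2,\zeta_1)$. The *labelled wedges* are the pairs
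$$(hW_{\zeta,p},\,h_*\zeta),\qquad (hW'_{\zeta,p},\,h_*\zeta'),\qquad h\in\Gamma,\ p\in M .$$

**Nets.** Let $U$ be a strongly continuous unitary representation of $\Gamma$ on $\mathcal H$, and put $\alpha_h=\operatorname{Ad}U(h)$. Let $V$ be a self-adjoint unitary commuting with $U$, and put $Z=(1-iV)/\sqrt2$. A *net* assigns to each wedge a C\*-algebra $\mathfrak F(W)\subset B(\mathcal H)$, on whose elements $\alpha$ is norm continuous, and satisfies:

- isotony: $\mathfrak F(W)\subset\mathfrak F(\tilde W)$ if $W\subset\tilde W$;
- covariance: $\alpha_h(\mathfrak F(W))=\mathfrak F(hW)$;
- twisted locality: $Z\mathfrak F(W)Z^*$ commutes with $\mathfrak F(W')$.

**Warping.** Let $u$ be a strongly continuous unitary representation of $\mathbb R^2$, and put $\tau_x=\operatorname{Ad}u(x)$. An operator $F$ or a vector $\psi$ is *smooth* if its orbit is smooth in norm. For such $F,\psi$ and $\kappa\in\mathbb R$, the *warped convolution* is
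$$F_\kappa\psi=\lim_{\varepsilon\to0}\frac1{4\pi^2}\iint e^{-is\cdot s'}\chi(\varepsilon s,\varepsilon s')\,\tau_{\kappa\theta s}(F)\,u(s')\psi\;ds\,ds' .\tag{1}$$
Here $\theta s=(s_2,-s_1)$, and $\chi\in C_c^\infty(\mathbb R^4)$ has $\chi(0)=1$. For a $\tau$-invariant C\*-algebra $\mathfrak A$, let $\mathfrak A_\kappa$ be the norm closure of $\{F_\kappa:F\in\mathfrak A\text{ smooth}\}$.

When $u$ comes from the flow of $\xi$, we write $F_{\xi,\kappa}$ and $\mathfrak A_{\xi,\kappa}$. The deformed net is prescribed by
$$\mathfrak F(W)_\kappa=\mathfrak F(W)_{\xi,\kappa}\qquad\text{for each labelled wedge }(W,\xi).\tag{2}$$
The thesis imposes (2) for $h=1$ and transports it by $\alpha_h$. By part (i) below, that is the same prescription.

**Theorem A.** *Let $M$ be admissible.*

*(i) For every net, every $\kappa$ and every labelled wedge, $\mathfrak F(W)_{\xi,\kappa}$ is a C\*-algebra, equal to $\mathfrak F(W)$ when $\kappa=0$. Moreover*
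$$\alpha_h\big(\mathfrak F(W)_{\xi,\kappa}\big)=\mathfrak F(hW)_{h_*\xi,\kappa},\qquad \big[Z\mathfrak F(W)_{\xi,\kappa}Z^*,\ \mathfrak F(W')_{\xi',\kappa}\big]=0 .$$

*(ii) Prescription (2) gives a well-defined, isotonous, covariant, twisted local net, for every net $\mathfrak F$ and every $\kappa$, if and only if the following holds.*

> **(R)** *If $(W,\xi)$ and $(\tilde W,\eta)$ are labelled wedges with $W\subset\tilde W$, then $\eta=N\xi$ with $\det N=1$.*

The main theorem of the thesis [1, Thm. 3.2.4] asserts the conclusion in (ii) on every admissible spacetime, because its Lemma 3.1.2 and Proposition 3.1.9 are used to deduce (R). Both statements have counterexamples, for instance the static hyperbolic universe (Section 6). **So the unrestricted statement is false. Theorem A proves it on every geometry on which it is true.** Section 6 verifies (R) for Minkowski space, flat Robertson–Walker spacetimes with their Euclidean motions, and the unimodular Bianchi models.

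For de Sitter space $\{x\cdot x=-1\}\subset\mathbb R^5$, let $W_0$ be the wedge $x^1>|x^0|$. Let $U$ now represent $\mathrm{Spin}(1,4)\times\mathrm U(1)$, again commuting with $V$. Let $\lambda(t)$ be the lifted boosts in the $x^1$-direction, and let $j$ be a lift of $(x^0,\mathbf x)\mapsto(x^0,-\mathbf x)$. Warp with $u(t,s)=U(\lambda(t),e^{is})$.

**Theorem B** ([1, Thm. 4.2.12]). *Suppose a C\*-algebra $\mathfrak A\subset B(\mathcal H)$ is invariant under the stabilizer of $W_0$ and under $\mathrm U(1)$, and that $\alpha_j(\mathfrak A)$ commutes with $Z\mathfrak AZ^*$. Then $\mathfrak A_\kappa$ is a C\*-algebra with the same three properties.*

### Previous work and what is new

Warped convolutions are due to Buchholz and Summers [4], following Grosse and Lechner [5]. The two theorems of the thesis first appeared in [2] and [3].

Their proofs import boundedness, the product formula and the commutation theorem from Buchholz, Lechner and Summers [6]. There, identities are proved by substitutions in regularized multiple integrals. Boundedness is deduced from Rieffel's deformed C\*-norm and the stability of smooth elements under holomorphic functional calculus [7, Ch. 4, Cor. 7.6].

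Later treatments of the analysis use a general symbol calculus [8], or crossed products and their duality theory [9, 10, 11]. The crossed product approach defines the deformed algebra differently, so it must still be identified with (1).

The present paper makes three contributions.

1. One uniqueness lemma reduces all the algebraic identities to the bilinearity and antisymmetry of $p\wedge q=p_1q_2-p_2q_1$.
2. Boundedness is proved directly from the spectral theorem and Cauchy–Schwarz. No deformed C\*-norm, crossed product or Calderón–Vaillancourt theorem is used.
3. Condition (R) is shown to be necessary, and is decided for the main examples.

The proof itself occupies Sections 2–4. Sections 5–6 treat necessity and geometry.

The tools are classical. Integrable distributions are Schwartz's $\mathcal D'_{L^1}$, and the integration by parts in Lemma 1 is standard. A related reduction to homogeneous elements, using Takesaki duality, occurs in [10, 11]. The block estimate follows the idea of almost diagonalization of pseudodifferential operators [12].

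## 2. Plane waves suffice

For a Banach space $X$, let $C_b^\infty(\mathbb R^d,X)$ be the smooth functions that are bounded together with all their derivatives. An *integrable distribution* is a finite sum
$$T[f]=\sum_a\int\partial^af\,d\mu_a$$
with finite complex measures $\mu_a$. It acts on $C_b^\infty(\mathbb R^d,X)$ for every $X$. It commutes with bounded linear maps and with derivatives in additional variables.

By Fubini's theorem and the rules of calculus, this class is closed under iteration, affine substitutions in $f$, multiplication of $f$ by a plane wave, and complex conjugation.

**Lemma 1.** *(a) Two integrable distributions that agree on all plane waves $e^{ik\cdot x}$ agree on $C_b^\infty(\mathbb R^d,X)$.*

*(b) For $f\in C_b^\infty(\mathbb R^2\times\mathbb R^2,X)$, the limit*
$$T_\kappa[f]=\lim_{\varepsilon\to0}\frac1{4\pi^2}\iint e^{-is\cdot s'}\chi(\varepsilon s,\varepsilon s')f(\kappa\theta s,s')\,ds\,ds'$$
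*exists and is independent of $\chi$. It is an integrable distribution with $\|T_\kappa[f]\|\le C_\kappa\|f\|_{C^6}$, and*
$$T_\kappa\big[e^{i(p\cdot x+q\cdot y)}\big]=e^{i\kappa\,p\wedge q}.\tag{3}$$

*Proof.* (a) The difference vanishes on scalar test functions, by Fourier inversion and Fubini. It then vanishes on scalar $C_b^\infty$ functions, by cutting off and dominated convergence. Hahn–Banach gives the vector-valued case.

(b) Put $z=(s,s')\in\mathbb R^4$. The operator
$$L=(1+|z|^2)^{-1}\big(1+is'\cdot\nabla_s+is\cdot\nabla_{s'}\big)$$
fixes $e^{-is\cdot s'}$. Its coefficients and their derivatives are $O((1+|z|)^{-1})$. Integrate by parts with $L$ six times and use dominated convergence. This gives
$$T_\kappa[f]=\sum_{|a|\le6}\int w_a(z)\,\partial_z^a\big[f(\kappa\theta s,s')\big]\,dz,\qquad |w_a(z)|\le C(1+|z|)^{-6},\tag{4}$$
with $w_a$ independent of $\chi$ and $\kappa$.

For (3), take $\chi$ to be a product of a function of $s$ and a function of $s'$. The $s'$-integral, divided by $4\pi^2$, is then an approximate identity at $s=q$. Finally, $p\cdot\theta q=p\wedge q$. ∎

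The following identities hold on plane waves by (3). By (a), they hold for all $f$, with $f$ scalar in (7). Here $N$ is a real $2\times2$ matrix and $m,n\in\mathbb R^2$.
$$T_0[f]=f(0,0),\qquad T_\kappa[f(Nx,Ny)]=T_{\kappa\det N}[f],\tag{5}$$
$$T_\kappa[f(x,y-x)]=T_\kappa[f],\tag{6}$$
$$T_\kappa\big[\,\overline{f(-y,-x)}\,\big]=\overline{T_\kappa[f]},\tag{7}$$
$$T_\kappa\big[e^{i(m\cdot x+n\cdot y)}f\big]=e^{i\kappa\,m\wedge n}\,T_\kappa\big[f(x+\kappa\theta n,\,y-\kappa\theta m)\big].\tag{8}$$

## 3. Warped operators

Smooth orbits have bounded derivatives. So the limit (1) exists, and by (6),
$$F_\kappa\psi=T_\kappa[\tau_x(F)u(y)\psi]=T_\kappa[u(x)Fu(y)\psi].\tag{9}$$

**Proposition 2.** *Let $F$ and $G$ be smooth operators.*

*(a) $F_\kappa$ extends to a bounded operator.*

*(b) $F_0=F$ and $(F_\kappa)^*=(F^*)_\kappa$. Replacing $u$ by $u\circ N$, with $N$ invertible, replaces $\kappa$ by $\kappa\det N$. For a unitary $Y$, the operator $YF_\kappa Y^*$ is the warping of $YFY^*$ with respect to $YuY^*$.*

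*(c) The operator $K=T_\kappa[\tau_x(F)\tau_y(G)]$ is smooth, and $F_\kappa G_\kappa=K_\kappa$.*

*(d) If $[\tau_x(F),G]=0$ for all $x$, then $[F_\kappa,G_{-\kappa}]=0$.*

*Consequently $\mathfrak A_\kappa$ is a C\*-algebra for every $\tau$-invariant C\*-algebra $\mathfrak A$.*

*Proof.* (a) Write $u(x)=e^{ix\cdot P}$. For $n\in\mathbb Z^2$, let $\Pi_n$ be the spectral projection of $P$ for the square $n+[-\frac12,\frac12)^2$. Put $F_{mn}=\Pi_mF\Pi_n$ and $Q_n=(P-n)\Pi_n$. Both components of $Q_n$ have norm at most $\frac12$.

*The blocks of $F$ decay.* If $\partial_jF$ denotes the derivative of the orbit at $0$, then
$$(\partial_jF)_{mn}=i(m_j-n_j)F_{mn}+iQ_{m,j}F_{mn}-iF_{mn}Q_{n,j}.$$
Hence $\|(\partial_jF)_{mn}\|\ge(|m_j-n_j|-1)\|F_{mn}\|$. Using this three times gives
$$\|F_{mn}\|\le C_F(1+|m-n|)^{-3}.$$

*Warping enlarges each block by at most a fixed factor.* For $\phi\in\Pi_m\mathcal H$ and $\psi\in\Pi_n\mathcal H$,
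$$\langle\phi,u(x)Fu(y)\psi\rangle=e^{i(m\cdot x+n\cdot y)}\,\langle\phi,e^{ix\cdot Q_m}F_{mn}e^{iy\cdot Q_n}\psi\rangle .$$
The last factor and all its derivatives are bounded by $\|F_{mn}\|\|\phi\|\|\psi\|$. Translations preserve the $C^6$ norm, so (8) and (9) give
$$|\langle\phi,F_\kappa\psi\rangle|\le C_\kappa\|F_{mn}\|\|\phi\|\|\psi\|,$$
with $C_\kappa$ independent of $m$ and $n$.

*Summation.* For $\phi,\psi$ of bounded spectral support, Cauchy–Schwarz gives
$$|\langle\phi,F_\kappa\psi\rangle|\le C_\kappa C_F\sum_{d\in\mathbb Z^2}(1+|d|)^{-3}\sum_n\|\Pi_{n+d}\phi\|\|\Pi_n\psi\|\le C\|\phi\|\|\psi\| .$$
The bound extends to every smooth $\psi$, since the orbits of its spectral truncations converge to its orbit in $C^6$.

(b) For the adjoint, apply (7) to $f=\langle\phi,u(x)Fu(y)\psi\rangle$ with $\phi,\psi$ smooth. Here $\overline{f(-y,-x)}=\langle\psi,u(x)F^*u(y)\phi\rangle$. The other claims follow from (5) and (9).

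(c), (d) We indicate by superscripts the variables on which $T$ acts. We have
$$u(w)G_\nu\psi=T_\nu^{y,z}[\tau_{w+y}(G)u(w+z)\psi],\qquad \tau_w(K)=T_\kappa^{x,y}[\tau_{w+x}(F)\tau_{w+y}(G)].$$
So $G_\nu\psi$ and $K$ are smooth. Put $f(x,y,z)=\tau_x(F)\tau_y(G)u(z)\psi$.

Each vector below is an integrable distribution applied to $f$. By (3), that distribution sends the plane wave $e^{i(k\cdot x+l\cdot y+q\cdot z)}$ to $e^{i\Phi}$, with $\Phi$ as shown. The last row uses the hypothesis of (d).

| Vector | Distribution applied to $f$ | $\Phi$ |
|---|---|---|
| $F_\kappa G_\nu\psi$ | $T_\kappa^{x,w}T_\nu^{y,z}f(x,w+y,w+z)$ | $\kappa\,k\wedge(l+q)+\nu\,l\wedge q$ |
| $K_\kappa\psi$ | $T_\kappa^{w,z}T_\kappa^{x,y}f(w+x,w+y,z)$ | $\kappa\,(k+l)\wedge q+\kappa\,k\wedge l$ |
| $G_{-\kappa}F_\kappa\psi$ | $T_{-\kappa}^{y,w}T_\kappa^{x,z}f(w+x,y,w+z)$ | $-\kappa\,l\wedge(k+q)+\kappa\,k\wedge q$ |

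The first phase equals the second when $\nu=\kappa$, and the third when $\nu=-\kappa$. Lemma 1(a) gives (c) and (d).

Finally, if $F,G\in\mathfrak A$, then $K\in\mathfrak A$, because the function defining $K$ takes values in $\mathfrak A$. So the warped smooth elements form a \*-algebra, and its closure is a C\*-algebra. ∎

## 4. The deformed nets

**Proof of Theorem A(i).** Let $(W,\xi)$ be a labelled wedge. The flow of $\xi$ preserves the causal complement of each orbit, and hence its components. So $\mathfrak F(W)$ is $\tau$-invariant, and $\mathfrak F(W)_{\xi,\kappa}$ is a C\*-algebra.

Averaging with test functions shows that smooth elements are dense in $\mathfrak F(W)$. Hence $\mathfrak F(W)_{\xi,0}=\mathfrak F(W)$. Covariance is Proposition 2(b) with $Y=U(h)$.

Let $F\in\mathfrak F(W)$ and $G\in\mathfrak F(W')$ be smooth. By Proposition 2(b),
$$ZF_{\xi,\kappa}Z^*=(ZFZ^*)_{\xi,\kappa},\qquad G_{\xi',\kappa}=G_{\xi,-\kappa}.$$
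These commute by Proposition 2(d), since $\tau_x(ZFZ^*)\in Z\mathfrak F(W)Z^*$ commutes with $G$. Now take closures. ∎

**Proof that (R) suffices in Theorem A(ii).** Let $(W,\xi)$ and $(\tilde W,\eta)$ be labelled wedges with $W\subset\tilde W$. By (R) and Proposition 2(b), $\xi$ and $\eta$ have the same smooth operators and the same warping map. Therefore $\mathfrak F(W)_{\xi,\kappa}\subset\mathfrak F(\tilde W)_{\eta,\kappa}$.

This is isotony. The case $W=\tilde W$ shows that (2) is well defined. Covariance and twisted locality follow from (i). ∎

**Proof of Theorem B.** Let $h\in\mathrm{SO}_0(1,4)$ stabilize $W_0$. It preserves the cone $\mathbb R_+W_0=\{x^1>|x^0|\}$. So it permutes the future null rays through $e_0\pm e_1$, which are normal to the two faces.

Only one of these rays lies in the closed cone, so $h$ fixes each ray. It also preserves their orthogonal complement, and therefore commutes with the boosts. The reflection $j$ reverses the boosts. Both relations lift to $\mathrm{Spin}(1,4)$, because one-parameter groups lift uniquely.

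Thus the stabilizer and $\mathrm U(1)$ commute with $u$, and they preserve $\mathfrak A_\kappa$ by Proposition 2(b). Conjugation by $j$ sends $u(t,s)$ to $u(-t,s)$, so $\alpha_j(F_\kappa)=\alpha_j(F)_{-\kappa}$. For smooth $F,G\in\mathfrak A$, this commutes with $ZG_\kappa Z^*=(ZGZ^*)_\kappa$ by Proposition 2(d). ∎

## 5. Condition (R) is necessary

Let $\Gamma$ act diagonally from the left on $\Omega=M\times\Gamma$, equipped with the product of volume and left Haar measure. Take $\mathcal H=L^2(\Omega)$, $V=1$, and
$$\mathfrak F(W)=\mathbb C1+C_0(W\times\Gamma),$$
acting by multiplication. This is a net.

Suppose (2) is well defined and isotonous for all $\kappa$. Let $(W,\xi)$ and $(\tilde W,\eta)$ be labelled wedges with $W\subset\tilde W$. Take real functions $F\in C_c^\infty(W\times\Gamma)$ and $G\in C_c^\infty(\Omega)$.

Multiplication operators commute, so $G_{\eta,-\kappa}$ commutes with $\mathfrak F(\tilde W)_{\eta,\kappa}$ by Proposition 2(d). By isotony, this algebra contains $F_{\xi,\kappa}$. Hence
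$$\langle F_{\xi,\kappa}\phi,\,G_{\eta,-\kappa}\psi\rangle=\langle G_{\eta,-\kappa}\phi,\,F_{\xi,\kappa}\psi\rangle\qquad(\phi,\psi\in C_c^\infty(\Omega)).\tag{10}$$

Since $|z|\,w_a(z)$ is integrable on $\mathbb R^4$, we may differentiate (4) in $\kappa$. The derivative is again an integrable distribution. Checking on plane waves gives
$$\partial_\kappa T_\kappa[f]\big|_{\kappa=0}=-i(\partial_{x_1}\partial_{y_2}-\partial_{x_2}\partial_{y_1})f(0,0).$$
Regard $\xi_1,\xi_2$ as vector fields on $\Omega$, and put $\{F,\psi\}_\xi=\xi_1F\,\xi_2\psi-\xi_2F\,\xi_1\psi$. Then
$$\partial_\kappa F_{\xi,\kappa}\psi\big|_{\kappa=0}=-i\{F,\psi\}_\xi .$$
This operator on $\psi$ is symmetric, being the derivative of a self-adjoint family.

Differentiating (10) at $\kappa=0$ and using the Leibniz rule gives $\{F,G\}_\xi=\{F,G\}_\eta$. So the bivector fields $\xi_1\wedge\xi_2$ and $\eta_1\wedge\eta_2$ agree on $W\times\Gamma$. Projecting to the factor $\Gamma$ shows that they agree in $\Lambda^2\operatorname{Lie}(\Gamma)$. This means $\eta=N\xi$ with $\det N=1$, which completes the proof of Theorem A. ∎

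## 6. Which geometries satisfy (R)

Fix a Killing pair and its splitting. Let $E=\{t=t_0,\,x=x_0\}$ and $\Sigma=\{t=t_0\}$, and put $\Sigma_\pm=\Sigma\cap\{\pm(x-x_0)>0\}$. Let $D_\pm$ be the domain of dependence of $\Sigma_\pm$. We use the standard fact that the domain of dependence of an acausal hypersurface is open [13, Ch. 14].

**Lemma 3.** *The components of $E'$ are $D_+$ and $D_-$. Each is the causal complement of the other, and*
$$\Sigma_\pm\subset D_\pm\subset\{\pm(x-x_0)>0\}.\tag{11}$$

*Proof.* For $q\in M$, project the causal curves from $q$ to $\Sigma$ along the $t$-lines. The projections lie in $J(q)\cap\Sigma$, cover it, and share a point. So $J(q)\cap\Sigma$ is connected. It therefore misses $E$ exactly when it lies in $\Sigma_+$ or in $\Sigma_-$. Thus $M\setminus J(E)=D_+\sqcup D_-$. This set is open, so it equals $E'$.

Each point of $D_\pm$ is joined to $\Sigma_\pm$ within $D_\pm$ by its $t$-line. This gives connectedness and (11).

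No causal curve meets both $D_+$ and $D_-$, so $D_-\subset D_+'$. Conversely, $E\subset\overline{D_+}$, so $\overline{J(D_+)}$ contains $J(E)\cup D_+$. Hence $D_+'=D_-$, and likewise $D_-'=D_+$. ∎

By definition, $W_{\xi,p}$ lies on the side of a spacelike normal $n$ for which $(\nabla t,\xi_1,\xi_2,n)$ is positively oriented. After reversing $x$ if necessary, it is $D_+$ for every $p$. So (11) shows that $W_{\xi,p}$ is never contained in $W'_{\xi,q}$.

**Proposition 4.** *The following two conditions are necessary for (R). They are sufficient if $\Gamma$ preserves orientation and time orientation.*

- **(R1)** *If a wedge of $\xi\in\Xi$ lies in a wedge of $\eta\in\Xi$, then $\xi$ and $\eta$ have the same span.*
- **(R2)** *If $\xi\in\Xi$, $h\in\Gamma$ and $h_*\xi=N\xi$, then $|\det N|=1$.*

*Proof.* Every wedge of $\xi$ has a label with the same span as $\xi$, so (R) implies (R1). In (R2) we may assume that $\xi$ is a representative. Then $hW_{\xi,p}$ carries the label $h_*\xi$ and also one of $\xi,\xi'$. So (R) implies (R2).

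Conversely, if $\Gamma$ preserves both orientations, every labelled wedge has the form $(W_{\xi,p},\xi)$. For nested labelled wedges, (R1) gives $\eta=N\xi$. The remark before the proposition excludes $\det N<0$. Both labels come from the same representative, so some $h\in\Gamma$ sends $\xi$ to $\eta$ or $\eta'$. Now (R2) gives $\det N=1$. ∎

### Where the theorem holds

In these examples $\Gamma$ preserves both orientations. For (R2), note that the area function $\rho=|\xi_1\wedge\xi_2|_g$ satisfies $\rho(p)=|\det N|\,\rho(hp)$. So (R2) holds whenever $\rho$ is constant on a $\Gamma$-orbit.

**Every admissible spacetime, with one Killing plane.** Take $\Xi=\mathrm{GL}(2,\mathbb R)\xi$, and let $\Gamma$ consist of the isometries that preserve both orientations and send $\xi_1\wedge\xi_2$ to $\pm\xi_1\wedge\xi_2$. Both conditions are immediate. If $\xi$ spans all Killing fields, this includes every wedge and the identity component of the isometry group.

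**Minkowski space.** Take the translation pairs and the proper orthochronous Poincaré group. A wedge of $\eta$ has the form $\{\ell_+>c_+,\ \ell_->c_-\}$, where the linear forms $\ell_\pm$ have common kernel $\operatorname{span}\eta$. If it contains an orbit of $\xi$, then $\ell_\pm$ are bounded below on that orbit, so they vanish on $\operatorname{span}\xi$. This gives (R1). Since $\rho$ is constant, (R2) holds too.

**Unimodular Bianchi models.** Let $M=(t_-,t_+)\times B$ and $g=dt^2-g_t$. Here $B$ is a simply connected, unimodular, three-dimensional Lie group, and $g_t$ is left invariant. Take the Killing pairs in its Lie algebra $\mathfrak b$, and any $\Gamma\supset B$ that normalizes $B$ and preserves $t$.

Let $\mathfrak a\subset\mathfrak b$ be an abelian plane. Since $\operatorname{tr}\operatorname{ad}_X=0$ for $X\in\mathfrak a$, we have $[\mathfrak b,\mathfrak b]\subset\mathfrak a$. So the coordinate $x$ for $\mathfrak a$ can be taken to be a homomorphism $B\to\mathbb R$ with kernel $\exp\mathfrak a$.

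If a wedge of $\mathfrak a$ contains an orbit of $\xi$, then $x$ is bounded on one side on that orbit, by (11). Hence $\operatorname{span}\xi=\mathfrak a$, which is (R1). Also $\det(\operatorname{Ad}_b|_{\mathfrak a})=\det\operatorname{Ad}_b=1$ for $b\in B$. So $\rho$ is constant on slices, and (R2) holds.

This covers types I, II, VI$_0$ and VII$_0$. In particular, it covers the Kasner spacetimes and the flat Robertson–Walker spacetimes with $\Gamma=\mathbb R^3\rtimes\mathrm{SO}(3)$.

### Where it fails

**The static hyperbolic universe.** Take
$$g=dt^2-x^{-2}(dx^2+dy^2+dz^2),\qquad x>0,\qquad \xi=(\partial_y,\partial_z).$$
This spacetime is admissible, and belongs to the class in [1, Prop. 3.1.10]. The isometry $(x,y,z)\mapsto2(x,y,z)$ sends $\xi$ to $2\xi$. This violates (R2), which is asserted in [1, Lemma 3.1.2].

The isometry $h(x,y,z)=(x,-y,z)/(x^2+y^2+z^2)$ maps $\{x>1\}$ into $\{x<1\}$. Taking domains of dependence, a wedge of $h_*\xi$ lies in a wedge of $\xi$. The orbits of $h_*\xi$ are punctured Euclidean spheres rather than planes, so the spans differ. This violates (R1), which is asserted in [1, Prop. 3.1.9]. Both isometries preserve both orientations, and no choice of representatives repairs the failure.

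**Non-unimodular Bianchi models.** Here $\mathfrak a=\ker(\operatorname{tr}\operatorname{ad})$ is a unimodular two-dimensional ideal, hence abelian. The positive number $\det(\operatorname{Ad}_b|_{\mathfrak a})=\det\operatorname{Ad}_b$ is not always $1$. So (R2) fails whenever $\Gamma\supset B$.

**Spatial reflections.** In Minkowski space, $x\mapsto-x$ fixes $(\partial_y,\partial_z)$ and exchanges the two wedges with edge $t=x=0$. So (R) fails if $\Gamma$ contains this reflection.

In each case Section 5 supplies a net for which the conclusion of [1, Thm. 3.2.4] fails. Theorem A(i) remains valid on all these spacetimes.
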